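# Self-reciprocal irreducible polynomials with coefficients prescribed in arbitrary positions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Zhu determined the possible central coefficients of self-reciprocal irreducible polynomials of degree $2n$ over finite fields of odd order. For $n\ge3$ we solve this problem for every coefficient and every finite field, with a complete list of exceptions and a sharper uniform count. We also show that $(1/4-\varepsilon)n$ coefficients can be prescribed simultaneously in arbitrary positions when $q$ and $n$ are large, and a positive proportion for every $q$. Finally, the central coefficient can be prescribed together with its $n/3-O(\log n)$ predecessors.

## 1. Introduction

Throughout, $q$ is a power of a prime $p$ and $n\ge3$. A *srim* is a monic irreducible polynomial
$$F=\sum_{k=0}^{2n}f_kX^k\in\mathbb F_q[X],\qquad f_k=f_{2n-k}.$$
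Its free coefficients are $f_1,\dots,f_n$.

### Previous results

For unrestricted irreducibles, the Hansen–Mullen problem of prescribing one coefficient was solved by Wan [13] and Ham and Mullen [8]. Building on Pollack [11] and Bourgain [1], Ha [7] prescribed a proportion $1/4-\varepsilon$ of the coefficients for large $q$. For srims, the best results known to me are the following.

- Garefalakis and Kapetanakis [5, 6] classified the values of $f_k$ for odd $q$ and $k\le n/2$.
- Gao [3] showed that $f_1,\dots,f_r$ can be prescribed when $r\le n/2-\log_q(2n+2)$. He also gave sufficient conditions for other noncentral positions; see the account in [14].
- Wu and Zhu [14] classified the values of $f_n$ for odd $q$. All values occur when $n\ge5$. Their count is $q^{n-1}/(2n)$, with relative error $O(q^{-1/2})$ for $5\le n\le9$ and $O(nq^{2-\lfloor n/2\rfloor/2})$ for $n\ge10$.

### New results

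**Theorem 1.** Let $n\ge3$, $1\le k\le n$ and $a\in\mathbb F_q$. There is a srim of degree $2n$ with $f_k=a$, except in precisely the following cases:

1. $q$ is even, $k=n$ and $a=0$;
2. $n=3$, $k=2$ and $a=-1$;
3. $(q,n,k,a)$ is one of
$$(2,3,1,1),\ (3,3,1,0),\ (3,3,3,0),\ (3,4,2,0),\ (3,4,4,1),\ (3,5,3,0),\ (3,6,4,-1).$$

Thus every coefficient can be prescribed over every field of odd order once $n\ge7$, and this threshold is sharp. The proof does not use the earlier classifications.

Call a prescription of $r\ge1$ of the coefficients $f_1,\dots,f_n$ *admissible* unless $q$ is even and it requires $f_n=0$. Let $N$ be the number of srims satisfying it. Put $\mathfrak S=q/(q-1)$ if $q$ is even and $f_n$ is prescribed, and $\mathfrak S=1$ otherwise. Implied constants are absolute unless a subscript is shown.

**Theorem 2.** For one admissibly prescribed coefficient, outside case 2 of Theorem 1,
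$$N=\mathfrak S\,\frac{q^{n-1}}{2n}\Bigl(1+O\bigl(nq^{-\frac12\lfloor (n-1)/2\rfloor}\bigr)\Bigr).$$

The absolute error is $O(q^{3n/4-1/2})$, uniformly in $q$. For the central coefficient this improves the dependence on $q$ in [14], though not the exponent $3/4$ for fixed $q$.

**Theorem 3.** Let $0<\varepsilon<1/4$, $n>4/\varepsilon^2$ and $r\le(1/4-\varepsilon)n$. For every admissible prescription of $r$ coefficients, in arbitrary positions,
$$N=\mathfrak S\,\frac{q^{n-r}}{2n}\Bigl(1+O_\varepsilon\bigl(q^{-\varepsilon n/(16r)}\bigr)\Bigr).$$
In particular, $N>0$ in this range if $q\ge q_0(\varepsilon)$. There is also an absolute $\delta>0$ such that $N>0$ for every $q$ when $r\le\delta n$.

**Theorem 4.** Let $3r+2\le n$. For every admissible prescription of $f_{n-r+1},\dots,f_n$,
$$N=\mathfrak S\,\frac{q^{n-r}}{2n}\Bigl(1+O\bigl(nq^{-(n-3r)/4}\bigr)\Bigr).$$
Hence $N>0$ if $r\le n/3-\frac43\log_qn-C$, where $C$ is absolute.

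The basic tool is a homogeneous form of Hayes's expansion of additive characters by Gauss sums [9]. Theorem 3 adapts the interval argument of Bourgain and Ha. Reciprocity doubles the length of the relevant recurrences, and Lemma 9 recovers the constant $1/4$ despite this. Theorem 4 is analogous to Garefalakis's result on consecutive coefficients of unrestricted irreducibles [4].

## 2. Preliminaries

### Halving the degree

Let $V_s$ be the space of polynomials of degree at most $s$ in $\mathbb F_q[Y]$. Write
$$G(X+X^{-1})=\sum_jc_j(G)X^j,\qquad D_i(X+X^{-1})=X^i+X^{-i}\quad(i\in\mathbb Z).$$
Then $c_{-j}=c_j$ and $G=c_0+\sum_{j\ge1}c_jD_j$. The substitution $F=X^nG(X+X^{-1})$ identifies monic $G$ of degree $n$ with monic self-reciprocal $F$ of degree $2n$, and $f_k=c_{n-k}(G)$.

Put $\Delta=Y^2-4$. For $G$ coprime to $\Delta$, define
$$\chi(G)=\begin{cases}\eta(G(2)G(-2))&q\text{ odd},\\(-1)^{\operatorname{Tr}(G'(0)/G(0))}&q\text{ even},\end{cases}$$
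where $\eta$ is the quadratic character and $\operatorname{Tr}$ is the absolute trace. Otherwise put $\chi(G)=0$. This is a primitive quadratic character modulo $\Delta$, trivial on $\mathbb F_q^\times$. Meyn's criterion [10] states that $F$ is irreducible exactly when $G$ is irreducible and $\chi(G)=-1$.

Let $\mathcal S$ be the set of these $G$, and put
$$A=2n|\mathcal S|,\qquad B=q^n+1-A.$$
The roots of the srims of degree $2n$ are the solutions of $\alpha^{q^n+1}=1$ of degree $2n$. Every other solution is $\pm1$ or satisfies $\alpha^{q^s+1}=1$ with $n/s\ge3$ odd [2, 10]. Hence
$$0\le B\le1+q+\dots+q^{\lfloor n/3\rfloor}.\tag{1}$$

### Characters

A *modulus* is a pair $(H,e)$ with $H$ monic and $e\ge0$, of degree $m=\deg H+e\ge1$. Put
$$m'=\deg\operatorname{lcm}(H,\Delta)+e,\qquad R=\mathbb F_q[Y]/(H)\times\mathbb F_q[Z]/(Z^e),\qquad \Gamma=R^\times/\mathbb F_q^\times.$$
For $m\le n$, the linear map
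$$\pi:V_n\to R,\qquad G\mapsto\bigl(G,\ Z^nG(1/Z)\bigr)$$
has kernel $HV_{n-m}$ and is therefore onto. For a character $\omega$ of $\Gamma$, write $\omega(G)=\omega(\pi G)$, with value zero on nonunits.

These are ray class characters of $\mathbb F_q(Y)$ modulo $H\infty^e$. By Weil's theorem [12, Chapter 9], the $L$-function of a nontrivial one is a polynomial of degree at most $m-2$, with inverse roots of modulus at most $\sqrt q$. Thus
$$\Bigl|\mathbf 1_{e=0}+\sum_{G\text{ monic},\ \deg G=n}\Lambda(G)\omega(G)\Bigr|\le(m-2)q^{n/2}.\tag{2}$$
Here $\Lambda$ is the von Mangoldt function, and the first term comes from the infinite place.

If $\Delta\mid H$, then $\chi$ is a character of $\Gamma$. Call a character *exceptional* if it is trivial, or if $\Delta\mid H$ and it equals $\chi$. Set
$$S(\omega)=2n\sum_{G\in\mathcal S}\omega(G).$$

**Lemma 5.** Suppose $\deg H<n$. Then $S(1)=A$, and $S(\chi)=-A$ if $\Delta\mid H$. For nonexceptional $\omega$,
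$$|S(\omega)|\le(m+m'-4)q^{n/2}+B.$$

*Proof.* Every element of $\mathcal S$ maps to a unit, which gives the first assertions.

By (2), $\sum\Lambda\chi=-1$. So the nonnegative weight $\Lambda(1-\chi)$ has total mass $q^n+1$ in degree $n$. It equals $2n$ on $\mathcal S$ and has mass $B$ elsewhere. If $\omega$ is nonexceptional, the primitivity of $\chi$ shows that $\omega\chi$ is nontrivial for the modulus $(\operatorname{lcm}(H,\Delta),e)$. Apply (2) to $\omega$ and $\omega\chi$ and subtract. ∎

Write $\phi(H)=|(\mathbb F_q[Y]/(H))^\times|$. For $d=\deg H\ge1$ we use the standard bounds $\phi(H)\ge(q-1)^d$ and $\phi(H)\gg q^d/d$.

## 3. One linear condition

Let $\ell\ne0$ be a linear form on $V_n$, and put $M=\lfloor n/2\rfloor+1<n$. A *conductor* of $\ell$ is a modulus such that:

- $\ell=\bar\ell\circ\pi$, where the linear form $\bar\ell$ vanishes on no nonzero ideal of $R$;
- $m\le M$ and $m+m'-4\le n-1$.

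**Lemma 6.** Every $\ell\ne0$ has a conductor.

*Proof.* The condition $\ell(H_0V_{n-M})=0$ imposes $n-M+1$ linear equations on $H_0\in V_M$. For even $n$, impose also $H_0(2)=0$. In both cases there are $M$ equations in $M+1$ unknowns, so there is a monic solution.

Thus $\ell$ factors through the ring of the modulus $(H_0,M-\deg H_0)$. Divide this ring by the largest ideal on which the form vanishes. The quotient is again the ring of a modulus, of degree $m\le M$.

For odd $n$ we have $m+m'-4\le2M-2=n-1$. For even $n$, either $m\le n/2$, or $m=M$ and $H(2)=0$, in which case $m'\le m+1$. Both cases give the required bound. ∎

Fix a conductor and a nontrivial additive character $\psi$ of $\mathbb F_q$. Define
$$\tau(\omega)=\sum_{x\in R^\times}\omega(x)\psi(\bar\ell(x)),\qquad \sigma(\ell)=\frac{\tau(1)-\mathbf 1_{\Delta\mid H}\,\tau(\chi)}{|\Gamma|}.$$
The sum $\tau(\omega)$ factors over the local components $R_v$ of $R$, and the additive character is primitive on each. By the usual evaluation of Gauss sums, a local factor:

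- has modulus $|R_v|^{1/2}$ if $\omega_v$ is primitive;
- equals $-1$ if $R_v$ is a field and $\omega_v$ is trivial;
- vanishes otherwise.

Consequently $|\tau(\omega)|\le q^{m/2}$, $|\tau(1)|\le1$ and $|\tau(\chi)|\le q$. Moreover,
$$\sigma=0\quad(e\ge2),\qquad\quad \frac{|\sigma|}{q-1}\le\frac{1+q\mathbf 1_{\Delta\mid H}}{\phi(H)(q-1)^e}\quad(e\le1).\tag{3}$$

**Proposition 7.** Let $N(\ell)=\#\{G\in\mathcal S:\ell(G)=0\}$. Then
$$|2nqN(\ell)-(1+\sigma(\ell))A|\le q^{M/2}\bigl((n-1)q^{n/2}+B\bigr).\tag{4}$$

*Proof.* For $x\in R^\times$, Fourier inversion on $\Gamma$ gives
$$q\mathbf 1_{\bar\ell(x)=0}-1=\sum_{t\in\mathbb F_q^\times}\psi(\bar\ell(tx))=\frac1{|\Gamma|}\sum_\omega\tau(\bar\omega)\omega(x).$$
Put $x=\pi G$ and sum over $\mathcal S$ with weight $2n$. The exceptional characters contribute $\sigma A$. Bound the others by Lemma 5. ∎

## 4. One prescribed coefficient

Take $\ell=c_j-ac_n$, where $j=n-k$.

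If $q$ is even, then $c_0(G)=G(0)$. When also $j=0$ and $a\ne0$, we choose the conductor $(Y,1)$. This gives
$$\sigma=1/(q-1).\tag{5}$$
In the remaining cases we need a lower bound for $\deg H$.

**Lemma 8.** Suppose $q$ is odd or $j\ge1$. Let $(H,e)$ be a conductor of $\ell$ with $e\le1$, and put $d=\deg H$. Then $d\ge(n+1)/3$. Also $d\ge4$ if $n\ge7$, and $d\ge5$ if $n\ge11$. Finally, $H\ne\Delta$ unless $(n,k,a)=(3,2,-1)$.

*Proof.* The form $c_j$ kills every multiple of $H$ of degree less than $n$. Hence $d>j$, since otherwise it would kill a monic polynomial of degree $j$. With $h_i=c_i(H)$, applying it to $H$ and $HD_i$ gives
$$h_j=0,\qquad h_{j+i}+h_{j-i}=0\quad(1\le i<n-d).\tag{6}$$
At $i=d+j$ the sum equals $1$ if $j>0$, and $2\ne0$ if $j=0$. Therefore $n\le2d+j\le3d-1$.

For the next two assertions, it remains to exclude $(d,j)=(3,1),(3,2)$ with $n\ge7$, and $(d,j)=(4,3)$ with $n=11$. In these cases (6) gives, respectively,
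$$h_3=-h_1=0,\qquad h_3=-h_1=h_5=0,\qquad h_4=-h_2=h_8=0.$$
Each contradicts $h_d=1$.

If $H=\Delta$, then $(h_0,h_1,h_2)=(-2,0,1)$, so (6) forces $j=1$ and $n=3$. Now $m\le2$ gives $e=0$. Since $Y\Delta=D_3-D_1$, we get $0=\ell(Y\Delta)=-1-a$. ∎

Exclude case 2 of Theorem 1, and suppose $q$ is odd or $j\ge1$. Lemma 8 and (3) give the following bounds.

- **$n=3$.** Either $\sigma=0$, or $e=0$ and $H\ne\Delta$ is a squarefree quadratic. Thus $\sigma\in\{0,\ 1/(q-1),\ -1/(q+1)\}$.
- **$n\ge4$.** Here $d\ge2$, and $d\ge3$ if $\Delta\mid H$. Thus $|\sigma|\le(q+1)/(q-1)^2$.
- **$n\ge7$, $q\ge4$.** We have $|\sigma|\le1/9$. This follows from $\phi(H)\ge(q-1)^4$ unless $q=4$ and $Y^2\mid H$. In that case $\tau(1)=0$ and $\phi(H)\ge108$, so $|\sigma|\le12/108$.
- **$n\ge11$, $q=3$.** At most three distinct linear factors contribute $2$ each to $\phi(H)$. Every other unit of degree contributes at least $\sqrt8$. As $d\ge5$, we get $\phi(H)\ge64$ and $|\sigma|\le1/8$.
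- **$n\ge19$, $q=2$.** The three primes of degree at most two contribute $1,1,3$. Every other unit of degree contributes at least $7^{1/3}$. As $d\ge7$, we get $\phi(H)\ge21$ and $|\sigma|\le1/7$.

### Proof of Theorem 2

Note that $n-M=\lfloor(n-1)/2\rfloor$. By (1), (4) and (5), it suffices to prove $\sigma\ll nq^{-(n-M)/2}$ in the situation of Lemma 8.

For $n\le6$ we have just shown $\sigma\ll1/q$. For $n\ge7$, (3) gives $\sigma\ll nq^{2-d}$, and Lemma 8 gives $d-2\ge(n-M)/2$. For the last inequality use $d\ge4$ when $n\le10$, $d\ge5$ when $11\le n\le14$, and $d\ge\lceil(n+1)/3\rceil$ thereafter. ∎

### Proof of Theorem 1

**The exceptions are genuine.** For even $q$ we have $F(1)=f_n$, which gives case 1. In case 2,
$$G=(Y+c_2)\Delta+c_0+2c_2$$
is constant modulo $\Delta$, so $\chi(G)\ne-1$. The only srim sextic over $\mathbb F_2$ is $X^6+X^3+1$.

Over $\mathbb F_3$, the condition $\chi(G)=-1$ forces $G(2)+G(-2)=0$, as observed in [14]. For $n\le6$ this says $c_0=c_2+c_4+c_6$. Then
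$$0\ne G(0)=c_0-2c_2+2c_4-2c_6=-(c_2+c_6).$$
These two relations exclude all six ternary cases.

**Reduction to finitely many pairs $(q,n)$.** If $n=3$, then $B\le q+1$, $A\ge q^3-q$ and $\sigma\ge-1/(q+1)$. By (4), $N>0$ whenever
$$q(q-1)>2q^{3/2}+q+1.$$
This holds for $q\ge8$.

For $n\ge4$, put
$$b=\frac{q^{\lfloor n/3\rfloor+1}}{q-1},\qquad E(q,n)=q^{(M-n)/2}\,\frac{n-1+bq^{-n/2}}{1-bq^{-n}}.$$
By (1) and (4), $N>0$ if $E(q,n)<1+\sigma$. The function $E$ decreases with $q$, and
$$\frac{E(q,n+2)}{E(q,n)}\le\frac{n+1}{(n-1)\sqrt q}.$$
This ratio is less than $1$ in each range below, so the displayed evaluations suffice.

| Range | Initial values | Upper bound for $-\sigma$ |
|---|---|---|
| $q\ge13,\ n=4$ | $E(13,4)<0.86$ | $7/72$ |
| $q\ge7,\ n\ge5$ | $E(7,5)<0.59,\ E(7,6)<0.74$ | $2/9$ |
| $q\ge4,\ n\ge7$ | $E(4,7)<0.78,\ E(4,8)<0.886$ | $1/9$ |
| $q=3,\ n\ge11$ | $E(3,11)<0.65,\ E(3,12)<0.72$ | $1/8$ |
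| $q=2,\ n\ge19$ | $E(2,19)<0.81,\ E(2,20)<0.85$ | $1/7$ |

**The remaining pairs.** The next table lists srims as words $f_1f_2\cdots f_n$. For $q=4,8,9$, the digit $\sum x_ip^i$ denotes $\sum x_iz^i$, where respectively $z^2=z+1$, $z^3=z+1$ and $z^2=-1$. The letter T denotes $10$, and $\mathbf 1$ denotes the all-ones word. The irreducibility of each entry is a finite check, which Meyn's criterion reduces to degree $n$.

The maps $f_k\mapsto(-1)^kf_k$ and $f_k\mapsto f_k^p$ preserve srims. Up to these symmetries, each row exhibits every nonexceptional value in every position.

| $q$ | $n$ | Words |
|---|---|---|
| 2 | 3 | 001 |
| 2 | 4 | 0011, 1101 |
| 2 | 5 | $\mathbf 1$, 00101, 10001 |
| 2 | 6 | $\mathbf 1$, 000111, 010011, 011101 |
| 2 | 7 | 1010001, 0100111, 0101001 |
| 2 | 8 | 00011001, 11100011, 00110101 |
| 2 | 9 | $\mathbf 1$, 000000001 |
| 2 | 10 | 0000100001, 1100011011, 0011001111 |
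| 2 | 11 | 10101101001, 01010110111, 01010000001 |
| 2 | 12 | 000001000111, 110110101011, 001110011101 |
| 2 | 13 | 0100000110001, 1101110011101, 1011111100011 |
| 2 | 14 | $\mathbf 1$, 00000001000011, 00010001100101, 00010100101111 |
| 2 | 15 | 011101010110011, 101000111001101, 010111011000001, 000101000101001 |
| 2 | 16 | 0000000000100001, 0001000000011001, 1110110110000011, 0111101011010111 |
| 2 | 17 | 00110111011101101, 11001000100000011, 11000000001010011 |
| 2 | 18 | $\mathbf 1$, 010100001110000111, 011001101101101001, 000100000000101111 |
| 3 | 3 | 101, 111 |
| 3 | 4 | 0112, 1102, 1210 |
| 3 | 5 | 00101, 12112, 11220 |
| 3 | 6 | 000011, 222101, 202112, 212110 |
| 3 | 7 | 0100121, 2112212, 2212020, 0011200 |
| 3 | 8 | 02011200, 21001012, 20000122, 10221111 |
| 3 | 9 | 021100001, 000012122, 111001110, 110210201 |
| 3 | 10 | 1101021201, 1102012120, 1220101000, 1220120012, 0000120000 |
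| 4 | 3 | 031, 102, 222 |
| 4 | 4 | 0321, 2101, 1233, 2012 |
| 4 | 5 | 21123, 02113, 22013, 20203, 13211 |
| 4 | 6 | 130203, 213133, 022311, 301312, 300023 |
| 5 | 3 | 001, 111, 022, 230 |
| 5 | 4 | 0020, 3012, 4134, 4203, 4321, 4443 |
| 5 | 5 | 00200, 14014, 21120, 23022, 32030, 41043 |
| 5 | 6 | 001021, 101000, 110323, 124141, 133222, 210344, 244401 |
| 7 | 3 | 101, 114, 022, 333, 041, 250 |
| 7 | 4 | 5063, 5155, 4201, 1352, 0410, 4444, 4560, 5606 |
| 8 | 4 | 0011, 1101, 2464, 3765, 4135 |
| 9 | 4 | 0410, 3005, 1565, 4233, 4641, 4174, 4702 |
| 11 | 4 | 1053, 1107, 4201, 4320, 4448, 0439, 4560, 9646, 173T, 8755, 4814, 4930, 5T22 |

This completes the proof. ∎

## 5. Many coefficients: proof of Theorem 3

Write the prescription as $c_j=a_j$ for $j\in I\subset[0,n)$, where $|I|=r$. For $t\in\mathbb F_q^I$, extended by zero, put
$$\lambda_t=\sum_jt_jc_j,\qquad \ell_t=\sum_{j\in I}t_j(c_j-a_jc_n).$$
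By additive orthogonality, $q^r$ times the indicator of the prescription equals
$$1+\frac1{q-1}\sum_{t\ne0}(q\mathbf 1_{\ell_t=0}-1).$$
Choose a conductor $(H_t,e_t)$ for each $t\ne0$. Proposition 7 gives
$$2nq^rN=A\Bigl(1+\frac1{q-1}\sum_{t\ne0}\sigma(\ell_t)\Bigr)+O(nq^{n-\varepsilon n}).\tag{7}$$

Call $t\ne0$ *special* if $q$ is even and $t$ is supported on $\{0\}$. For these we use the conductor $(Y,1)$. By (5), they contribute $\mathfrak S-1$ inside the parentheses.

Let $T_d$ be the set of nonspecial $t\ne0$ with $e_t\le1$ and $\deg H_t=d$. By (3), the remaining contribution is at most $\sum_dW_d$ in absolute value, where
$$W_d=\sum_{t\in T_d}\frac{1+q\mathbf 1_{\Delta\mid H_t}}{\phi(H_t)(q-1)^{e_t}}.$$

### Recurrences

For $t\in T_d$, restrict $\bar\ell_t$ to the factor $\mathbb F_q[Y]/(H_t)$. This gives a form $\bar\lambda_t$, which we also view as a form on $\mathbb F_q[Y]$. It agrees with $\lambda_t$ on $V_{n-1}$, and the pairing $(P,Q)\mapsto\bar\lambda_t(PQ)$ is nondegenerate modulo $H_t$.

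Put $u_i=\bar\lambda_t(D_i)$ for $i\in\mathbb Z$. Then $u_0=2t_0$, and $u_i=t_i$ for $1\le i<n$. So $u\ne0$, and $u$ determines $t$ apart from $t_0$. For odd $q$ it determines $t_0$ too.

Say that $u$ *obeys* a monic polynomial $K$ if
$$\sum_sc_s(K)u_{i+s}=0\qquad(i\in\mathbb Z).$$
The left side is $\bar\lambda_t(KD_i)$, so $u$ obeys $H_t$. A sequence obeying $K$ also obeys its monic multiples. The extreme coefficients of the recurrence equal $1$, so:

$(*)$ *A sequence obeying $K$ is determined by any $2\deg K$ consecutive terms.*

In particular, the zeros of $u$ in $[1,n)$ form at most $r+1$ runs, each shorter than $2d$. Hence $n\le2d(r+1)$, and
$$T_d\ne\varnothing\quad\Longrightarrow\quad d\ge n/(4r).\tag{8}$$

**Lemma 9.** $|T_d|\le q^{1+(1-\varepsilon)d}$.

*Proof.* If $4d>n$, use $|T_d|\le q^r$. Otherwise write $n=4gd+y$ with $g\ge1$ and $0\le y<4d$. Partition $[0,n)$ into consecutive intervals $J_0,\dots,J_g$ of lengths
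$$2d,\ \underbrace{4d,\dots,4d}_{g-1},\ 2d+y,$$
and put $r_i=|I\cap J_i|$.

If $t,t'\in T_d$ agree on $J_0$, then $\bar\lambda_t-\bar\lambda_{t'}$ kills $V_{2d-1}$ and all multiples of $H_tH_{t'}$. Thus $t=t'$. If they agree on $4d$ consecutive indices in $[1,n)$, then $u=u'$, by $(*)$ with $K=H_tH_{t'}$. Therefore
$$|T_d|\le q^{1+r_i}\qquad(0\le i<g).\tag{9}$$

Put $s=\min(d,\lfloor y/2\rfloor)$. We claim that
$$|T_d|\le q^{1+r_g+d-s}.\tag{10}$$
If $s=d$, then $|J_g|\ge4d$ and the preceding argument applies.

Suppose $s<d$. Fix $t\in T_d$, and let $t'\in T_d$ agree with it on $J_g$. There are $y\ge2s$ consecutive integers $i$ with $[i-d,i+d]\subset J_g$. For each of them,
$$\bar\lambda_t(H_{t'}D_i)=\bar\lambda_{t'}(H_{t'}D_i)=0.\tag{11}$$

Any $2s$ consecutive $D_i$ span a space of dimension at least $s$ modulo $H_t$. To see this, let $U_v$ be the span modulo $H_t$ of the $D_i$ with $i_0-v<i\le i_0+v$, for $v\ge1$. Since $YD_i=D_{i-1}+D_{i+1}$, we have $U_{v+1}=U_v+YU_v$. So the dimensions increase strictly until $U_v$ is an ideal. At that point $U_v$ contains every $D_i$, including $D_1=Y$, and has dimension at least $d-1$. Thus $\dim U_v\ge\min(v,d-1)$.

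By (11) and nondegeneracy, $H_{t'}$ has at most $q^{d-s}$ possible residues modulo $H_t$. Its residue determines it, since both polynomials are monic of degree $d$. Given $H_{t'}$, the values on $J_g$ determine $u'$ by $(*)$. Allowing $q$ values for $t'_0$ proves (10).

Now multiply the $g+1$ bounds (9) and (10). Since $s\ge(y-1)/4$,
$$(g+1)(\log_q|T_d|-1)\le r+d-s\le(g+1)d-\varepsilon n+\tfrac14.$$
Finally $g+1\le n/(2d)$ and $\varepsilon n-\frac14\ge\varepsilon n/2$, which gives the lemma. ∎

For $d>4/\varepsilon$, Lemma 9 yields
$$W_d\ll dq^{2-\varepsilon d}\ll_\varepsilon q^{-\varepsilon d/4}.\tag{12}$$

### Bounded degrees

Let $d\le4/\varepsilon$, so that $d<\varepsilon n$. For $1\le v\le d$, some interval of length $4v$ in $[1,n)$ contains at most $v-1$ elements of $I$. Otherwise
$$r\ge v\lfloor(n-1)/(4v)\rfloor\ge n/4-v>(1/4-\varepsilon)n.$$
We split $T_d$ into three classes and show that each contributes $O_\varepsilon(1/q)$ to $W_d$.

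**(a) $q$ is odd and $\Delta\mid H_t$.** Two sequences in this class both obey $H_tH_{t'}/\Delta$. By $(*)$, an interval of length $4(d-1)$ determines $t$. The class therefore has at most $q^{d-2}$ members, each of weight $O_\varepsilon(q^{1-d})$.

**(b) $q$ is even and $Y\mid H_t$.** Every $D_i$ is divisible by $Y$, so $u$ obeys $H_t/Y$. Since $u\ne0$, we have $d\ge2$. An interval of length $4(d-1)$ determines $u$, leaving at most $q^{d-2}$ sequences.

For a given $u$, at most one choice of $t_0$ has $e_t=0$. Indeed, two choices would require $0\in I$ and would force $c_0-a_0c_n$ to kill $H_tH_{t'}Y^{n-2d}$. Its value there is $-a_0$, which is nonzero by admissibility. So the total weight for each $u$ is
$$\ll_\varepsilon q^{1-d}\Bigl(1+\frac q{q-1}\Bigr)\ll q^{1-d}.$$

**(c) All other $t$.** An interval of length $4d$ determines $u$. In this class $u$ determines $t$ even in characteristic two. For if $u=u'$, then $\bar\lambda_t-\bar\lambda_{t'}=(t_0-t'_0)c_0$ kills $H_tH_{t'}$, whose value at $0$ is nonzero. Thus there are at most $q^{d-1}$ members, each of weight $O_\varepsilon(q^{-d})$.

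Hence $W_d\ll_\varepsilon q^{-1}\le q^{-\varepsilon d/4}$ for these $d$ as well. With (8) and (12), this gives
$$\sum_dW_d\ll_\varepsilon q^{-\varepsilon n/(16r)}.$$
Substituting in (7) and using (1) proves the asymptotic formula.

The first existence assertion follows because $n/r>4$. For the second, fix $\varepsilon=1/8$ and take $\delta$ sufficiently small. The condition $1\le r\le\delta n$ then also ensures $n>4/\varepsilon^2$. ∎

## 6. The central block: proof of Theorem 4

Now $I=[0,r)$. Put $w=\lfloor(n+r)/2\rfloor$ and use the single modulus $(H,1)$ with $H=D_w$. Then $\Gamma\cong(\mathbb F_q[Y]/(H))^\times$.

For $1\le i<n-w$,
$$HD_i=D_{w+i}+D_{w-i},\qquad w-i\ge2w-n+1\ge r.$$
Hence $c_0,\dots,c_{r-1}$ kill all multiples of $H$ in $V_{n-1}$. They induce independent linear forms $\bar c_j$ modulo $H$. Since $G-D_n\in V_{n-1}$, the prescription says that $G\bmod H$ lies in
$$L=\{x:\bar c_j(x-D_n)=a_j\text{ for }0\le j<r\},\qquad |L|=q^{w-r}.$$

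Put $\beta(\omega)=\phi(H)^{-1}\sum_{x\in L\cap\Gamma}\bar\omega(x)$. Then $2nN=\sum_\omega\beta(\omega)S(\omega)$. Parseval's identity and Cauchy–Schwarz give $\sum_\omega|\beta(\omega)|\le|L|^{1/2}$. By Lemma 5,
$$2nN=A\bigl(\beta(1)-\mathbf 1_{\Delta\mid H}\,\beta(\chi)\bigr)+O(nq^{(3n-r)/4}).\tag{13}$$

To evaluate the exceptional coefficients, write $\bar\lambda_t=\sum_jt_j\bar c_j$. Additive orthogonality gives
$$q^r\beta(\omega)=\sum_{t\in\mathbb F_q^r}\psi\Bigl(-\bar\lambda_t(D_n)-\sum_jt_ja_j\Bigr)\,\frac1{\phi(H)}\sum_{x\in\Gamma}\bar\omega(x)\psi(\bar\lambda_t(x)).\tag{14}$$
Let the monic divisor $K$ of $H$ generate the largest ideal killed by $\bar\lambda_t$. By the Gauss sum evaluation in Section 3, the inner average equals $\mu(K)/\phi(K)$ for $\omega=1$, where $\mu$ is the Möbius function. For $\omega=\chi$ it vanishes unless $\Delta\mid K$, since $\chi$ is primitive. In that case its modulus is at most $q/\phi(K)$.

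The term $t=0$ contributes $1$ to $q^r\beta(1)$. For special $t$ we have $K=Y$ and $\bar\lambda_t(D_n)=0$. As $a_0\ne0$, these terms together contribute $1/(q-1)$. None of these terms contributes to $\beta(\chi)$.

For every other $t$, the sequence $\bar\lambda_t(D_i)$ is nonzero, obeys $K$, and vanishes for $r\le i<n$. By $(*)$, $2\deg K\ge n-r+1$. The total contribution of these $t$ to (14) is therefore
$$\ll q^r\cdot nq^{1-(n-r+1)/2}=nq^{-(n-3r-1)/2}\le nq^{-(n-3r)/4},$$
where we used $n-3r\ge2$. Substituting in (13) and using (1) proves the theorem. ∎
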